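\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Elementary proofs for Wishart matrices with chaotic entries]
{Elementary proofs of the limit theorems for large Wishart matrices
with chaotic entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Bourguin, Diez and Tudor on
the Wishart matrix of an $n\times d$ random matrix with entries in Wiener
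chaos. For independent entries, the Wasserstein bound $C\sqrt{n^3/d}$ is
deduced from a symmetry of the Gaussian density and Bessel's inequality.
The proof uses neither Malliavin calculus nor Stein's equation, and it
applies to non-chaotic entries with bounded twelfth moments. For entries
given by increments of Rosenblatt processes, the non-Gaussian limit and
its three rates all follow from one covariance estimate.
\end{abstract}

\subjclass[2010]{60B20, 60F05, 60G22}
\keywords{Wishart matrix; Wasserstein distance; Wiener chaos;
exchangeable pairs; Rosenblatt process; high-dimensional regime}

\maketitle

\section{Introduction}

\noindent Sample covariance matrices, whose study goes back to
\cite{Wis}, are among the basic objects of random matrix theory and of
multivariate statistics. If $\X_{n,d}=(X_{ik})$ is an $n\times d$ random
matrix with centered entries of variance one, its centered
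\emph{Wishart matrix} is
\[
\W_{n,d}=\frac1d\,\X_{n,d}\X_{n,d}^T-\I_n .
\]
For fixed $n$ and i.i.d.\ entries with four moments, the central limit
theorem says that $\sqrt d\,\W_{n,d}$ is asymptotically Gaussian. When $n$
grows with $d$, one asks instead for a bound on the distance to the
Gaussian matrix. For Gaussian entries this distance is small when
$n^3/d$ is small \cite{BDER,JL}. Log-concave entries were treated in
\cite{BG}, correlated Gaussian entries in \cite{NZ}, and regular images
of Gaussian measures in \cite{Mik}. Bourguin, Diez and Tudor \cite{BDT}
proved two such bounds for entries in Wiener chaos. The aim of this
paper is to prove both by elementary means.

In their first model the entries are independent and satisfy
\begin{equation}\label{moments}
\E(X_{ik})=0,\qquad \E(X_{ik}^2)=1,\qquad \E(X_{ik}^4)=m_4,
\end{equation}
and they are multiple Wiener integrals of bounded order:
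\begin{equation}\label{chaos}
X_{ik}=I_{q_i}(f_{ik}),\qquad 1\le q_i\le N_0 .
\end{equation}
They need not have the same law. Let $\Z_n$ be the symmetric $n\times n$
matrix whose entries on and below the diagonal are independent, with law
$N(0,m_4-1)$ on the diagonal and $N(0,1)$ below it. The case
\eqref{chaos} of the following statement is \cite[Theorem 1]{BDT}.

\begin{theorem}\label{thm1}
Suppose that the entries are independent, satisfy \eqref{moments}, and
have $\E(X_{ik}^{12})\le m_{12}<\infty$. There is a constant $C$,
depending only on $m_4$ and $m_{12}$, such that for all $n,d\ge1$,
\[
d_W\bigl(\sqrt d\,\W_{n,d},\Z_n\bigr)\le C\sqrt{\frac{n^3}{d}} .
\]
In particular, for fixed $n$, $\sqrt d\,\W_{n,d}$ converges in law to
$\Z_n$. Under \eqref{chaos} the twelfth moments are automatically
bounded, and one can take $C=54\cdot75^{N_0}$.
\end{theorem}

Here $d_W$ is the Wasserstein distance, recalled in Section
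\ref{secdist}. The proof in \cite{BDT} starts from the multivariate
Stein--Malliavin bound \cite[Theorem 6.1.1]{NP}. It evaluates this bound
by means of the \"Ust\"unel--Zakai criterion, several lemmas on strong
independence, and explicit chaos expansions. Fang and Koike \cite{FK1}
avoid Malliavin calculus. For the off-diagonal part of the matrix, and
i.i.d.\ entries with six moments, they obtain the order
$\sqrt{n^3/d}\vee(n^3/d)^{2/3}$ from an exchangeable pairs bound which
rests on Stein's equation, estimates of higher derivatives, and
smoothing.

The proof below differentiates the test function only once. We add
Gaussian noise to the matrix and resample one entry of $\X_{n,d}$. The
resulting change has a random sign, whose conditional mean given the
noisy matrix is a hyperbolic tangent. This gives a closed formula for the
error, whose mean square is then bounded by additivity of variance and
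Bessel's inequality. No result on normal approximation is quoted, and
\eqref{chaos} serves only to bound moments.

Several ingredients come from earlier work. Resampling one entry is the
exchangeable pair of \cite{FK1}, and a row-by-row treatment appears in
\cite{BG}. The use of exchangeable pairs along a Gaussian interpolation
is due to Bonis \cite{Bon}; see also \cite{FK2}. Bessel's inequality is
used for the same purpose as here by Fang, Su, Wang and Wang \cite{FSWW},
whose general bound for independent sums, applied to the $d$ columns,
has order $\sqrt{n^4/d}$. The hyperbolic tangent is the classical
posterior mean of a binary signal in Gaussian noise (see, e.g.,
\cite{GSV}). What we add is that this exact formula can take the place of
the truncations and Hermite series of \cite{Bon,FK2,FSWW}.

In the second model of \cite{BDT}, the entries are
\begin{equation}\label{ros}
X_{ik}=Z^{H,i}_k-Z^{H,i}_{k-1},
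\end{equation}
where $Z^{H,1},\dots,Z^{H,n}$ are independent Rosenblatt processes with
parameter $H\in(\frac12,1)$. Put
\[
\kappa=\frac1{H+1}\sqrt{\frac{2(2H-1)}{H}},\qquad
\widetilde\W_{n,d}=\frac{d^{1-H}}{4\kappa}\,\W_{n,d},
\]
and let $\mathcal R_n^H$ be the diagonal matrix with entries
$Z^{H,1}_1,\dots,Z^{H,n}_1$. The next statement is
\cite[Theorem 2]{BDT}, where $4\kappa$ is denoted by $c_{1,H}$.

\begin{theorem}\label{thm2}
Suppose that the entries are given by \eqref{ros}. There is a constant
$C$, depending only on $H$, such that for all $n,d\ge1$,
\[
d_W\bigl(\widetilde\W_{n,d},\mathcal R_n^H\bigr)\le Cn\,\varepsilon_H(d),
\qquad
\varepsilon_H(d)=
\begin{cases}
d^{\frac12-H}&\text{if }\frac12<H<\frac34,\\
d^{-\frac14}\sqrt{1+\log d}&\text{if }H=\frac34,\\
d^{H-1}&\text{if }\frac34<H<1.
\end{cases}
\]
In particular, for fixed $n$, $\widetilde\W_{n,d}$ converges in law to
$\mathcal R_n^H$.
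\end{theorem}

We write $1+\log d$ for the $\log d$ of \cite{BDT} only so that the bound
remains true at $d=1$. The proof in \cite{BDT} takes the limit theorem
and the fourth chaos estimate from Tudor and Viens \cite{TV}, and then
compares the asymptotics of three singular integrals. See \cite{DT} for
an extension to Hermite processes. We keep the chaos decomposition and
the constant $4\kappa$ of \cite{TV}, but we subtract the limit
\emph{before} summing over $k$, in the spirit of Taqqu's reduction
principle \cite{Taq}. The variables $X_{ik}^2-1-4\kappa X_{ik}$ turn out to
obey the same covariance bound as the products $X_{ik}X_{jk}$, so all
entries of the matrix are handled at once. None of the estimates of
\cite{TV} is needed.

Section 2 fixes notation and recalls three facts on multiple Wiener
integrals. Theorem \ref{thm1} is proved in Section 3 and Theorem
\ref{thm2} in Section 4.

\section{Preliminaries}

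\subsection{The Wasserstein distance}\label{secdist}
We write $|\cdot|$ for the norm of a Euclidean space, which for matrices
is the Hilbert--Schmidt norm, and $\norm{U}_p=(\E|U|^p)^{1/p}$. For
integrable random elements $U,V$ of such a space,
\[
d_W(U,V)=\sup\bigl\{|\E g(U)-\E g(V)|\colon g\text{ is $1$-Lipschitz}\bigr\}.
\]
By mollification, the supremum may be restricted to $C^1$ functions with
$|\nabla g|\le1$. Convergence for $d_W$ implies convergence in law, and
$d_W(U,V)\le\norm{U-V}_2$ for any coupling of $U$ and $V$.

\subsection{Multiple Wiener integrals}
Let $I_q$ denote the multiple Wiener integral of order $q$. If $U$ is a
sum of multiple integrals of orders at most $q$, hypercontractivity
\cite[Chapter 5]{Jan} gives
\begin{equation}\label{hyper}
\norm{U}_p\le(p-1)^{q/2}\norm{U}_2,\qquad p\ge2 .
\end{equation}
The next two formulas \cite[Section 1.1.2]{Nua} are used only in
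Section 4. For $f\in L^2(\R_+^p)$ and $g\in L^2(\R_+^q)$,
\begin{equation}\label{iso}
\E\bigl(I_p(f)I_q(g)\bigr)=\mathbf 1_{\{p=q\}}\sum_{\pi}\ip{f}{g^\pi},
\end{equation}
where $g^\pi$ is $g$ with its variables permuted by $\pi$, and the sum
runs over all $q!$ permutations. For symmetric $f\in L^2(\R_+^2)$,
\begin{equation}\label{square}
I_2(f)^2-\E\bigl(I_2(f)^2\bigr)=I_4(f\otimes f)+4I_2(f\otimes_1f),
\end{equation}
where $(f\otimes_1f)(y_1,y_2)=\int f(y_1,y)f(y_2,y)\,dy$.

\section{Wishart matrices with independent entries}

\noindent In this section the entries are as in Theorem \ref{thm1}. We
first rewrite the matrix as a vector with identity covariance. Let
$\sigma=\sqrt{m_4-1}$, let $\PP_i=\{(i,j)\colon 1\le j\le i\}$ be the
$i$-th row of the lower triangle, and let
$\PP=\PP_1\cup\dots\cup\PP_n$. Coordinates in $\R^\PP$ are written as
superscripts. Define
\[
\xi_k^{(i,j)}=X_{ik}X_{jk}\quad(j<i),\qquad
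\xi_k^{(i,i)}=\frac{X_{ik}^2-1}{\sigma},\qquad
F=\frac1{\sqrt d}\sum_{k=1}^d\xi_k .
\]
(If $\sigma=0$, the diagonals of $\W_{n,d}$ and $\Z_n$ vanish, and we
delete $(i,i)$ from $\PP_i$.) The vectors $\xi_k$ are independent and
centered, and their coordinates have variance one. If $a\ne b$ are in
$\PP$, some index $p$ occurs in exactly one of these two pairs, and
integrating first in $X_{pk}$ gives $\E(\xi_k^a\xi_k^b)=0$. Hence
\begin{equation}\label{cov}
\E(F^aF^b)=\mathbf 1_{\{a=b\}} .
\end{equation}
Let $G$ be a standard Gaussian vector in $\R^\PP$, independent of
everything else. The linear map which multiplies the diagonal coordinates
by $\sigma$ and completes the triangle by symmetry sends $F$ to
$\sqrt d\,\W_{n,d}$ and $G$ to a copy of $\Z_n$. Its norm is at most
$\max(\sigma,\sqrt2)$, so
\begin{equation}\label{reduce}
d_W\bigl(\sqrt d\,\W_{n,d},\Z_n\bigr)\le\max(\sigma,\sqrt2)\,d_W(F,G).
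\end{equation}

\subsection{Resampling one entry}
Let $(X'_{ik})$ be an independent copy of $\X_{n,d}$. Let $F_{ik}$ be the
vector $F$ recomputed with the single entry $X_{ik}$ replaced by
$X'_{ik}$, and write
\[
F=M_{ik}+\Delta_{ik},\qquad
M_{ik}=\tfrac12(F+F_{ik}),\qquad \Delta_{ik}=\tfrac12(F-F_{ik}).
\]
Exchanging $X_{ik}$ and $X'_{ik}$ shows that
\begin{equation}\label{sym}
(M_{ik},\Delta_{ik})\text{ and }(M_{ik},-\Delta_{ik})
\text{ have the same law.}
\end{equation}
Since $\Delta_{ik}$ depends only on $X'_{ik}$ and the $k$-th column of
$\X_{n,d}$, the vectors $\Delta_{i1},\dots,\Delta_{id}$ are independent
for each $i$. To measure their size, put
\[
A(x,z)=|x|+|\ip xz|,\qquad K=\max_{a,k}\norm{\xi_k^a}_6,\qquad
\delta=3K\sqrt{n/d}.
\]

\begin{lemma}\label{lemres}
For all $i,k$ we have $\norm{A(\Delta_{ik},G)}_6\le\delta$. Moreover, for
$a\in\PP_i$ and $b\in\PP$,
\begin{equation}\label{lin}
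2\sum_{k=1}^d\E(\Delta_{ik}^a\mid\X_{n,d})=F^a,\qquad
2\sum_{k=1}^d\E(\Delta_{ik}^a\Delta_{ik}^b)=\mathbf 1_{\{a=b\}} .
\end{equation}
\end{lemma}

\begin{proof}
Only the $n$ coordinates of $\Delta_{ik}$ indexed by a pair containing $i$
can be nonzero, and each has $L^6$ norm at most $K/\sqrt d$. The triangle
inequality in $L^3$ gives $\norm{\Delta_{ik}}_6^2\le nK^2/d$. Also
$\norm{\ip{\Delta_{ik}}G}_6=15^{1/6}\norm{\Delta_{ik}}_6
\le2\norm{\Delta_{ik}}_6$, which proves the first claim.

For $a\in\PP_i$, the resampled version of $\xi_k^a$ has mean zero given
$\X_{n,d}$. This is the first identity in \eqref{lin}. Multiply it by
$F^b$ and take expectations. The second identity follows from \eqref{cov},
because $\E(\Delta_{ik}^aM_{ik}^b)=0$ by \eqref{sym}.
\end{proof}

The key lemma concerns the following bounded substitute for $\ip xz$. For
$t>0$ and $x,z\in\R^\PP$, let
\[
\psi_t(x,z)=\frac1t\tanh\bigl(t\ip xz+t^2|x|^2\bigr),\qquad
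e_t(x,z)=\ip xz-\psi_t(x,z)+\psi_t(x,0).
\]

\begin{lemma}\label{lemtanh}
For all $i,k$ and every bounded Borel function $\varphi\colon\R^\PP\to\R$,
\begin{equation}\label{key}
\E\bigl(\Delta_{ik}\,\varphi(tF+G)\bigr)
=t\,\E\bigl(\Delta_{ik}\,\psi_t(\Delta_{ik},G)\,\varphi(tF+G)\bigr).
\end{equation}
Moreover, $|\psi_t|\le A$ and $|e_t|\le\min(A,t^2A^3)$ pointwise.
\end{lemma}

\begin{proof}
Drop the indices $i,k$ and put $Y=t\Delta+G$. Then $tF+G=tM+Y$ and
$t\psi_t(\Delta,G)=\tanh\ip{t\Delta}Y$. Given $(M,\Delta)$, the vector $Y$
has density $\gamma(y)\exp(\ip{t\Delta}y-t^2|\Delta|^2/2)$, where $\gamma$
is the standard Gaussian density. Since $(1-\tanh s)e^s=1/\cosh s$, the
difference between the two sides of \eqref{key} is
\[
\E\int\frac{\Delta\,e^{-t^2|\Delta|^2/2}}{\cosh\ip{t\Delta}y}\,
\varphi(tM+y)\,\gamma(y)\,dy .
\]
The integrand is odd in $\Delta$, so this vanishes by \eqref{sym}.

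Next let $u=t\ip xz$ and $v=t^2|x|^2$. Whenever $|s|\le|u|+v$,
\[
|\tanh s|\le\min(1,|u|+v)\le\min(1,|u|+\sqrt v)=\min(1,tA).
\]
Both bounds follow, since $t\psi_t=\tanh(u+v)$,
$te_t=\int_v^{v+u}\tanh^2s\,ds$ and $|u|\le tA$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We recall the bound to be proved.

\begin{thmone}
For all $n,d\ge1$, $d_W(\sqrt d\,\W_{n,d},\Z_n)\le C\sqrt{n^3/d}$, with
$C=C(m_4,m_{12})$ in general and $C=54\cdot75^{N_0}$ under \eqref{chaos}.
\end{thmone}

\begin{proof}
\textbf{Step 1: a formula for the error.}
Let $g$ be $C^1$ with $|\nabla g|\le1$. For $0<\theta<\pi/2$ put
$t=\cot\theta$ and $F_\theta=F\cos\theta+G\sin\theta=(tF+G)\sin\theta$.
Differentiating in $\theta$ gives
\[
\E g(G)-\E g(F)
=\int_0^{\pi/2}\E\ip{\nabla g(F_\theta)}{G-F/t}\,\cos\theta\,d\theta .
\]
For $a\in\PP_i$, the first identity in \eqref{lin} and then \eqref{key}
yield
\[
\frac1t\,\E\bigl(F^a\partial_ag(F_\theta)\bigr)
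=\frac2t\sum_{k}\E\bigl(\Delta_{ik}^a\,\partial_ag(F_\theta)\bigr)
=2\sum_{k}\E\bigl(\Delta_{ik}^a\,\psi_t(\Delta_{ik},G)\,
\partial_ag(F_\theta)\bigr).
\]
We may therefore replace $G-F/t$ in the integral by the vector $R_t$ with
coordinates
\[
R_t^a=G^a-2\sum_{k=1}^d\Delta_{ik}^a\,\psi_t(\Delta_{ik},G),
\qquad a\in\PP_i,\quad 1\le i\le n .
\]
It follows that
\begin{equation}\label{interp}
d_W(F,G)\le\int_0^{\pi/2}\norm{R_{\cot\theta}}_2\,\cos\theta\,d\theta .
\end{equation}

\noindent\textbf{Step 2: variance and mean of $R_t$ given $G$.}
Given $G$, the $d$ summands in $R_t^a$ are independent. Since
$|x|\,|\psi_t(x,z)|\le A(x,z)^2$,
\begin{equation}\label{var}
\sum_{a\in\PP}\E\Var(R_t^a\mid G)
\le4\sum_{i,k}\E\bigl(A(\Delta_{ik},G)^4\bigr)\le4nd\,\delta^4 .
\end{equation}
For the mean, let $a\in\PP_i$. The second identity in \eqref{lin} gives
$G^a=2\sum_k\E(\Delta_{ik}^a\ip{\Delta_{ik}}G\mid G)$. Also
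$\E(\Delta_{ik}^a\psi_t(\Delta_{ik},0))=0$ by \eqref{sym}, as
$\psi_t(\cdot,0)$ is even. Hence
\[
\E(R_t^a\mid G)=2\sum_{k=1}^d
\E\bigl(\Delta_{ik}^a\,e_t(\Delta_{ik},G)\mid G\bigr).
\]
By \eqref{lin} again, the sequences $(\sqrt2\,\Delta_{ik}^a)_{k\le d}$,
$a\in\PP_i$, are orthonormal for the scalar product
$(U,V)\mapsto\sum_k\E(U_kV_k)$. For each fixed value of $G$, Bessel's
inequality thus gives
\[
\sum_{a\in\PP_i}\bigl(\E(R_t^a\mid G)\bigr)^2
\le2\sum_{k=1}^d\E\bigl(e_t(\Delta_{ik},G)^2\mid G\bigr).
\]
Summing over $i$ and using the bounds of Lemmas \ref{lemres} and
\ref{lemtanh}, we get
\begin{equation}\label{mean}
\norm{\E(R_t\mid G)}_2^2\le2nd\,\min(\delta^2,t^4\delta^6).
\end{equation}

\noindent\textbf{Step 3: conclusion.}
The left-hand sides of \eqref{var} and \eqref{mean} add up to
$\norm{R_t}_2^2$, so
\[
\norm{R_t}_2\le2\sqrt{nd}\,\delta\,\bigl(\delta+\min(1,t^2\delta^2)\bigr).
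\]
Now $\cot\theta\le1/\theta$ and
$\int_0^\infty\min(1,\delta^2/\theta^2)\,d\theta=2\delta$. Therefore
\eqref{interp} gives
\[
d_W(F,G)\le6\sqrt{nd}\,\delta^2=54K^2\sqrt{\frac{n^3}d}.
\]
Since $K$ is bounded in terms of $m_4$ and $m_{12}$, the general bound
follows from \eqref{reduce}. Under \eqref{chaos}, each $\xi_k^a$ has $L^2$
norm one and is a sum of multiple integrals of orders at most $2N_0$. Thus
\eqref{hyper} gives $K\le5^{N_0}$. Applied to $X_{ik}$, it also bounds the
twelfth moments and gives $m_4\le9^{N_0}$. Hence
$\max(\sigma,\sqrt2)\le3^{N_0}$, and $C=54\cdot75^{N_0}$ is admissible.
\end{proof}

\section{Wishart matrices with Rosenblatt entries}

\noindent We now fix $H\in(\frac12,1)$. Constants, including those in
$O(\cdot)$, depend only on $H$. Let $\alpha=H(H+1)/2$, let $\beta$ be the
beta function, and for $u>0$ put
\[
h_u(y)=\sqrt{\frac{\alpha}{\beta(1-H,H/2)}}\,
\Bigl(\frac uy\Bigr)^{H/2}(u-y)^{H/2-1}\,\mathbf 1_{\{0<y<u\}} .
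\]
This is the function written $\partial_1K^{(H+1)/2}(u,y)$ in
\cite{BDT,TV}. The Rosenblatt process is
\[
Z_t^H=I_2\Bigl(\kappa\int_0^th_u\otimes h_u\,du\Bigr),\qquad t\ge0,
\]
the inner integral being taken pointwise. Since
$h_{cu}(cy)=c^{H/2-1}h_u(y)$, Brownian scaling gives the usual
self-similarity: $d^{-H}Z_d^H$ has the law of $Z_1^H$. We also use the
classical identity \cite[Section 5.1.3]{Nua}
\begin{equation}\label{r}
r(u,v):=\int_0^\infty h_u(y)h_v(y)\,dy=\alpha|u-v|^{H-1},\qquad u\ne v .
\end{equation}
(For $u<v$, the substitution $w=\frac{y(v-u)}{u(v-y)}$ reduces it to the
definition of $\beta(1-H,H/2)$.) Since $h_u\ge0$, Tonelli's theorem,
applied term by term, justifies every change in the order of integration
below.

\subsection{Squared increments of the Rosenblatt process}
Let $J_k=[k-1,k]$ and $f_k=\kappa\int_{J_k}h_u\otimes h_u\,du$, and set
\[
X_k=Z_k^H-Z_{k-1}^H=I_2(f_k),\qquad Y_k=X_k^2-1-4\kappa X_k .
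\]
By \eqref{iso} and \eqref{r},
\begin{equation}\label{covX}
\E(X_kX_l)=2\kappa^2\int_{J_k\times J_l}r(u,v)^2\,du\,dv .
\end{equation}
In particular $\E(X_k^2)=2\kappa^2\alpha^2/(H(2H-1))=1$.

\begin{lemma}\label{lemcov}
For all $k,l\ge1$,
\[
\bigl(\E(X_kX_l)\bigr)^2+|\E(Y_kY_l)|\le C\,(1+|k-l|)^{4H-4}.
\]
\end{lemma}

\begin{proof}
By \eqref{hyper} and the Cauchy--Schwarz inequality the left-hand side is
bounded, so we may assume that $s=|k-l|\ge2$. Then
\begin{equation}\label{flat}
r(u,u')=\alpha s^{H-1}\bigl(1+O(1/s)\bigr)
\quad\text{uniformly for }u\in J_k,\ u'\in J_l ,
\end{equation}
and \eqref{covX} gives $\E(X_kX_l)=O(s^{2H-2})$.

By \eqref{square}, $Y_k=I_4(f_k\otimes f_k)+4I_2(g_k)$ with
$g_k=f_k\otimes_1f_k-\kappa f_k$. Hence, by \eqref{iso},
\[
\E(Y_kY_l)=\sum_\pi\ip{f_k\otimes f_k}{(f_l\otimes f_l)^\pi}
+32\ip{g_k}{g_l}.
\]
By \eqref{r}, each of the $24$ terms of the sum is $\kappa^4$ times the
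integral over $J_k^2\times J_l^2$ of a product of four values of $r$, each
with one argument in $J_k$ and the other in $J_l$. By \eqref{flat}, the sum
is $O(s^{4H-4})$.

For the last term, \eqref{r} shows that
\[
g_k=\kappa^2\int_{J_k^2}h_u\otimes h_v\;\mu_k(du,dv),
\]
where $\mu_k$ is the measure $r(u,v)\,du\,dv$ on $J_k^2$ minus the uniform
probability on the diagonal of $J_k^2$. The first of these is also a
probability, because $\int_0^1\!\int_0^1|u-v|^{H-1}du\,dv=1/\alpha$. Thus
$\mu_k$ has total mass zero and total variation two. We may therefore
subtract a constant from the integrand in the scalar product:
\[
\ip{g_k}{g_l}=\kappa^4\iint
\bigl(r(u,u')\,r(v,v')-\alpha^2s^{2H-2}\bigr)\,
\mu_k(du,dv)\,\mu_l(du',dv').
\]
By \eqref{flat} this is $O(s^{2H-3})$, and $2H-3<4H-4$ since $H>\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
It remains to sum the estimate of Lemma \ref{lemcov}.

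\begin{thmtwo}
For all $n,d\ge1$,
$d_W(\widetilde\W_{n,d},\mathcal R_n^H)\le Cn\,\varepsilon_H(d)$.
\end{thmtwo}

\begin{proof}
Let $\mathcal D$ be the diagonal matrix with entries
$d^{-H}Z_d^{H,i}=d^{-H}\sum_{k=1}^dX_{ik}$. By self-similarity and the
independence of the rows, $\mathcal D$ has the law of $\mathcal R_n^H$.
Moreover,
\[
4\kappa\,d^H\bigl(\widetilde\W_{n,d}-\mathcal D\bigr)_{ij}=
\begin{cases}
\sum_{k=1}^d(X_{ik}^2-1-4\kappa X_{ik})&\text{if }i=j,\\[2pt]
\sum_{k=1}^dX_{ik}X_{jk}&\text{if }i\ne j .
\end{cases}
\]
These sums have second moments $\sum_{k,l\le d}\E(Y_kY_l)$ and
$\sum_{k,l\le d}(\E(X_kX_l))^2$, respectively. Lemma \ref{lemcov} bounds
both, and we obtain
\[
d_W\bigl(\widetilde\W_{n,d},\mathcal R_n^H\bigr)^2
\le\norm{\widetilde\W_{n,d}-\mathcal D}_2^2
\le Cn^2d^{1-2H}\sum_{s=1}^ds^{4H-4}.
\]
The last sum is $O(1)$ if $H<\frac34$, at most $1+\log d$ if $H=\frac34$,
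and $O(d^{4H-3})$ if $H>\frac34$. These are the three cases of the theorem.
\end{proof}

\end{document}
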